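\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\quo}{/\!\!/}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Telescopic Galois Extensions via Nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}
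\maketitle

\begin{abstract}
We give a short proof that every finite Galois extension of the $K(n)$-local sphere lifts to the $T(n)$-local sphere. For abelian groups this is a theorem of Carmeli, Schlank and Yanovski, who proved it using higher semiadditivity. We use only classical chromatic homotopy theory. The nilpotence theorem yields an $\MU$-nilpotent ring spectrum that is a sequential colimit of descendable ones, and this allows us to build the lift by descent from a finite part of the \v{C}ech cocycle of the extension.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

\subsubsection{Background \& main results}

At each prime $p$ and height $n\ge1$ there are two monochromatic localizations of spectra, $\Sp_{K(n)}\subseteq \Sp_{T(n)}$. They differ for $n\ge 2$ by \cite{BHLS}, so one wants to know which features of the smaller and more computable category are present in the larger one. The Galois extensions of Rognes \cite{Rog} are a basic example. Carmeli, Schlank and Yanovski proved that every finite \emph{abelian} Galois extension of $\Sph_{K(n)}$ lifts to $\Sph_{T(n)}$ \cite[Theorem A]{CSY24}.

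Their proof has three parts. First, the extensions to be lifted are listed, by identifying the Galois group of $\Sph_{K(n)}$ with the Morava stabilizer group \cite{DH,Rog,BR,Mat16} and computing its abelianization. Second, candidate lifts are split off from group algebras of Eilenberg--MacLane spaces, using the $\infty$-semiadditivity of $\Sp_{T(n)}$ and the theory of semiadditive height \cite{CSY22,CSY21}. Third, the candidates are matched with the list by means of the Dieudonn\'e theory of \cite{HL}.

We give a proof that needs none of these three parts. It never asks which extension is being lifted, and so it requires no hypothesis on the group.

\begin{theorem}[Theorem \ref{thm:lift}]\label{thm:A}
Let $G$ be any finite group. Every $G$-Galois extension $R$ of $\Sph_{K(n)}$ in $\Sp_{K(n)}$ is isomorphic, as a commutative algebra with $G$-action, to $L_{K(n)}R^f$ for some $G$-Galois extension $R^f$ of $\Sph_{T(n)}$ in $\Sp_{T(n)}$.
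\end{theorem}

The contribution here is the proof. Some non-abelian extensions were lifted by Keidar \cite[Theorem B]{Kei}. Moreover, unpublished work of Burklund, Clausen and Levy, reported in \cite[Theorem 2]{BM}, shows that $\Sph_{T(n)}$ and $\Sph_{K(n)}$ have the same Galois theory, which includes the statement of Theorem~\ref{thm:A}. We have not seen their argument and do not use their result.

The chromatic input to our proof consists of the nilpotence theorem (Theorem~\ref{thm:nil}) and three standard facts about localizations (\S\ref{sec:facts}). The nilpotence theorem enters through the following statement, in which no height appears. Recall that a ring spectrum is \emph{descendable} if the thick ideal it generates contains the sphere.

\begin{theorem}[Theorem \ref{thm:U}]\label{thm:B}
There is a sequence $U_1\to U_2\to\cdots$ of descendable $\mathbb{E}_1$-ring spectra whose colimit $U$ is $\MU$-nilpotent.
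\end{theorem}

\subsubsection{Descendable approximations}

The two halves of Theorem~\ref{thm:B} play opposite roles. Tensoring with $U$ erases the difference between the $T(n)$-local and $K(n)$-local categories, because tensoring with $\MU$ does. Tensoring with $U_d$ loses nothing, up to thick ideals. Thus a finite amount of $K(n)$-local data can be defined telescopically over some $U_d$, and $U_d$ is still close enough to the sphere for descent.

To construct $U_d$, take a map $v$ from a finite spectrum to the sphere that vanishes in $\MU$, and kill $v\otimes v$ freely as an associative ring. The $k$-th layer of the resulting ring has dimension at most linear in $k$, and, because we killed a square, it has Adams--Novikov filtration at least $k$. So the layers lie above a line of positive slope. The nilpotence theorem says that the sphere has vanishing lines of every positive slope, and descendability follows.

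\subsubsection{Descent from cocycles}

A Galois extension $R$ is determined by its \v{C}ech cocycle, which is a family of idempotents in $R\otimes R$ subject to one identity in $R\otimes R\otimes R$. This is a finite amount of data, so it should be defined on a finitely presented commutative algebra $P$ mapping to $R$. We would like to descend along $P$.

We take $P$ in the ordinary abelian category of additive presheaves on finite spectra. There, a finitely presented commutative algebra is also finitely presented as an associative algebra. Hence Theorem~\ref{thm:B}, which only concerns associative rings, provides enough $P$-modules. On the other hand, $P$ is an $\mathbb{E}_\infty$-algebra in presheaves of spectra. The lift $R^f$ is then given by an explicit totalization, which carries its $\mathbb{E}_\infty$-structure and its $G$-action by construction.

\subsubsection{Scope \& sources}

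We prove existence of lifts and do not discuss uniqueness. Our construction also does not give the description of the abelian lifts by higher roots of unity that is found in \cite{CSY24}.

Several of the ideas are borrowed. The presheaf category is the simplest case of Pstr\k{a}gowski's synthetic spectra \cite{Pst}. Lifting \'etale or separable algebras from the heart of such a category is the theme of \cite{PV} and \cite{Ram}; we replace the obstruction theory by a descent formula. The strategy of lifting a quotient to a deformation, where obstructions vanish for degree reasons, follows Burklund \cite{Bur}. The form of the nilpotence theorem that we use is due to Hopkins and Smith, and the theory of descendable algebras is taken from \cite{Mat16,Mat18}.

\subsection{Conventions}

We use $\infty$-categories as in \cite{HA}. All spectra, including $\Sph$ and $\MU$, are localized at a fixed prime $p$, and $G$ is a finite group.
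\begin{enumerate}
\item $\Sp^\omega$ is the $\infty$-category of finite spectra, $DK$ is the dual of $K\in\Sp^\omega$, and $\hom$ denotes mapping spectra. An object is \emph{$m$-connective} if its homotopy vanishes in degrees below $m$.

\item Let $A$ be an algebra in a stable symmetric monoidal $\infty$-category, and let $I=\fib(\one\to A)$. An object $X$ is \emph{$A$-nilpotent} if it lies in the thick ideal generated by $A$, or equivalently, if $I^{\otimes r}\otimes X\to X$ is null for some $r$ \cite[\S2]{Mat18}. In particular, $A\otimes-$ is conservative on $A$-nilpotent objects. We call $A$ \emph{descendable} if $\one$ is $A$-nilpotent.

\item A \emph{$G$-Galois extension} of $\one$ is a commutative algebra $R$ with $G$-action such that the following two maps are isomorphisms:
\[
\text{(G1)}\quad \one\to R^{hG},\qquad\qquad
\text{(G2)}\quad R\otimes R\to \textstyle\prod_G R,\quad x\otimes y\mapsto (x\cdot gy)_{g\in G}.
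\]
Such an $R$ is dualizable \cite[Proposition 6.2.1]{Rog}.
\end{enumerate}

\section{Descendable Rings}

This section proves Theorem~\ref{thm:B}. In \S\ref{sec:presheaves} we recall the presheaf category used throughout the paper. In \S\ref{sec:quotients} we use it to show that certain associative quotients of the sphere are descendable (Proposition~\ref{prop:descendable}).

\subsection{Additive Presheaves}\label{sec:presheaves}

Let $\cA$ be the $\infty$-category of functors $(\Sp^\omega)^{\mathrm{op}}\to\Sp$ that preserve finite direct sums. Its limits, colimits and $t$-structure are objectwise. The heart $\cA^\heartsuit$ consists of the additive presheaves of abelian groups on the homotopy category of $\Sp^\omega$. For a spectrum $M$, put
\[
yM=\hom(-,M),\qquad \nu M=\tau_{\ge0}\,yM,\qquad \widehat{M}=\pi_0\,yM .
\]
The category $\cA$ is the stabilization of the free sifted cocompletion of $\Sp^\omega$, with Yoneda embedding $\nu|_{\Sp^\omega}$. The following facts are formal consequences (see \cite[\S4.8.1]{HA} and \cite[\S2]{Pst}).

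\begin{enumerate}
\item Day convolution makes $\cA$ presentably symmetric monoidal, and tensor products of connective objects are connective. The functor $\nu\colon\Sp\to\cA$ is symmetric monoidal and preserves filtered colimits.

\item For finite $K$ we have $\hom(\nu K,X)=X(K)$ and $\nu K\otimes X=X(DK\otimes-)$. By passing to filtered colimits, $\nu M\otimes-$ is $t$-exact for every spectrum $M$. In particular $\nu M\otimes\widehat{M'}=\widehat{M\otimes M'}$.

\item The inclusion $\Sp^\omega\to\Sp$ extends to a symmetric monoidal functor $\rho\colon\cA\to\Sp$, which is left adjoint to $y$ and satisfies $\rho\nu=\mathrm{id}$. It is given by
\begin{equation}\label{eq:rho}
\rho X=\colim_k\,\Sigma^{-k}X(\Sph^{-k}),
\end{equation}
since the right side preserves colimits in $X$ and sends $\nu M$ to $\colim_k\tau_{\ge-k}M=M$.
\end{enumerate}

\subsection{Associative Quotients}\label{sec:quotients}

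Let $J=\fib(\Sph\to\MU)$, which is connective. Hopkins and Smith reformulated the nilpotence theorem of \cite{DHS} as the statement that the $\MU$-nilpotence exponent of $\tau_{\le k}\Sph$ is $o(k)$. A proof is in \cite[Proposition 3.28 and Theorem 3.30]{Mat18}. Spelled out, it says the following.

\begin{thm}[Nilpotence theorem]\label{thm:nil}
For every integer $\alpha\ge1$ there is an $r\ge1$ such that $J^{\otimes r}\to\Sph$ factors through $\tau_{\ge\alpha r}\Sph$.
\end{thm}

Let $w\colon L\to\one$ be a map in $\Sp$ or in $\cA$. We write $\one\quo w$ for the pushout of $\mathbb{E}_1$-algebras $\one\leftarrow T(L)\to\one$, where $T(L)$ is the free algebra and the two maps are induced by $w$ and by $0$. This construction commutes with $\rho$ and with filtered colimits in $w$.

If we place $L$ in filtration $1$ and form the pushout in increasingly filtered objects, the associated graded is $T(\Sigma L)$. Hence $\one\quo w$ has an exhaustive increasing filtration that starts with $\one$ and has $k$-th quotient $(\Sigma L)^{\otimes k}$.

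\begin{prop}\label{prop:descendable}
Let $K$ be a finite spectrum, and let $v\colon K\to\Sph$ be a map whose composite with $\Sph\to\MU$ is null. Then $\Sph\quo v^{\otimes2}$ is descendable.
\end{prop}

\begin{proof}
Choose $a\ge0$ such that the cells of $K$ have dimension at most $a$, and put $\alpha=2a+1$. Let $r$ be given by Theorem~\ref{thm:nil}, and let $W=\tau_{\ge\alpha r}\Sph$. With $H=\fib(\Sph\to\Sph\quo v^{\otimes2})$, we will show that $H^{\otimes r}\to\Sph$ is null.

\emph{Step 1: Lifting $v$ to $\cA$.} Let $C=\cof(v)$, and let $\tilde v\colon\widetilde K\to\one$ be the fiber of $\one\to\nu C$, so that $\rho\tilde v=v$. We claim that for $M=\MU\otimes Z$, with $Z$ any spectrum,
\begin{equation}\label{eq:shift}
\hom(\widetilde K^{\otimes l},\,\tau_{\ge e}\,yM)\simeq\tau_{\ge e+l}\hom(K^{\otimes l},M)
\qquad(l\ge0,\ e\in\mathbb{Z}).
\end{equation}
The object $\widetilde K$ is dualizable, with dual $\widetilde K^\vee=\cof(\nu DC\to\one)$. By the hypothesis on $v$, the map $M\to DK\otimes M$ is null. So $DC\otimes M\to M$ is split surjective, with fiber $\Sigma^{-1}DK\otimes M$. It follows that
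\[
\widetilde K^\vee\otimes\tau_{\ge e}\,yM\simeq\Sigma\,\tau_{\ge e}\,y(\Sigma^{-1}DK\otimes M)\simeq\tau_{\ge e+1}\,y(DK\otimes M).
\]
Iterating $l$ times and evaluating at $\Sph$ gives \eqref{eq:shift}.

\emph{Step 2: A vanishing range.} Put $N=\fib(\one\to\one\quo\tilde v^{\otimes2})^{\otimes r}$, so that $\rho$ takes $N\to\one$ to $H^{\otimes r}\to\Sph$. The object $N$ has an exhaustive increasing filtration, starting at $0$, whose $k$-th quotient is a finite sum of copies of $\Sigma^{k-r}\widetilde K^{\otimes2k}$. We claim that if $j\ge0$, $Z$ is $\alpha rj$-connective and $e<r(j+1)$, then
\begin{equation}\label{eq:vanish}
\pi_0\hom\bigl(N,\,\tau_{\ge-e}\,y(\MU\otimes Z)\bigr)=0.
\end{equation}
By \eqref{eq:shift}, this mapping spectrum is the limit of a tower whose layers are finite sums of copies of
\[
\Sigma^{r-k}\,\tau_{\ge2k-e}\hom(K^{\otimes2k},\MU\otimes Z).
\]
Because of the truncation, such a layer is $(k+r-e)$-connective. Because $K^{\otimes 2k}$ has dimension at most $2ka$, it is also $(\alpha(rj-k)+r)$-connective. The first number is positive if $k\ge rj$, and the second is positive if $k\le rj$. So all layers are $1$-connective. The maps in the tower are then surjective on $\pi_1$, and \eqref{eq:vanish} follows from the Milnor sequence.

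\emph{Step 3: Climbing a tower.} Say that $f\colon N\to yZ$ has \emph{depth at most $e$} if it factors through $\tau_{\ge-e}\,yZ$. If $Z$ and $e$ are as in Step 2, such a factorization lifts to the fiber of
\[
\tau_{\ge-e}\,yZ\to\tau_{\ge-e}\,y(\MU\otimes Z).
\]
This fiber is $(-e-1)$-connective, and its map to $yZ$ factors through $y(J\otimes Z)$. Hence $f$ lifts to a map $N\to y(J\otimes Z)$ of depth at most $e+1$.

The composite $f_0\colon N\to\one\to y\Sph$ has depth at most $0$. Suppose that $f_j\colon N\to y(W^{\otimes j})$ has depth at most $rj$. Apply the previous paragraph with $Z=J^{\otimes i}\otimes W^{\otimes j}$ and $e=rj+i$, for $i=0,\dots,r-1$, and then compose with $J^{\otimes r}\to W$. This lifts $f_j$ to a map $f_{j+1}\colon N\to y(W^{\otimes(j+1)})$ of depth at most $r(j+1)$.

Therefore $f_0$ factors through $\lim_j y(W^{\otimes j})$, which is zero because $W$ is $1$-connective. The map $H^{\otimes r}\to\Sph$ is adjoint to $f_0$, so it is null.
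\end{proof}

\begin{thm}\label{thm:U}
There is a sequence of descendable $\mathbb{E}_1$-ring spectra $U_d$ whose colimit $U$ is $\MU$-nilpotent.
\end{thm}

\begin{proof}
Let $v_d$ be the restriction of $J\to\Sph$ to the $d$-skeleton of $J$, which we may take to be finite. The rings $U_d=\Sph\quo v_d^{\otimes2}$ are descendable by Proposition~\ref{prop:descendable}. Their colimit is $U=\Sph\quo(J^{\otimes2}\to\Sph)$. The composite $J^{\otimes2}\to\Sph\to U$ is null, and hence so is its $U$-linear extension $J^{\otimes2}\otimes U\to U$.
\end{proof}

\section{Descent Theory}\label{sec:descent}

In \S\ref{sec:cocycles} we associate a functor $\Phi\colon\Sp\to\Sp^{BG}$ to a $G$-cocycle on a commutative algebra $P$ in $\cA^\heartsuit$. In \S\ref{sec:galois} we show that $\Phi$ behaves like tensoring with a $G$-Galois extension on all spectra built from $P$-modules (Theorem~\ref{thm:descent}). This section is formal and does not depend on \S\ref{sec:quotients}. Tensor products are formed in $\cA$, where $P$ is regarded as an $\mathbb{E}_\infty$-algebra.

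\subsection{Cocycles}\label{sec:cocycles}

Let $A$ be a commutative algebra in $\cA$ or in $\Sp$, and let $X$ be a finite set. We write $C(A;X)$ for the set of families $(e_x)_{x\in X}$ of orthogonal idempotents in $\pi_0\Map(\one,A)$ with sum $1$. These are the $X$-valued locally constant functions on the spectrum of that ring. In particular, $C(A;G)$ is a group.

Since $\Sph^X$ is \'etale over $\Sph$, the space of commutative algebra maps $\one^X\to A$ is discrete and equal to $C(A;X)$ \cite[Corollary 7.5.4.6]{HA}. So a map out of a diagram of algebras of the form $\one^X$ is just a compatible family of such functions, with no higher coherences to specify.

\begin{defn}
Let $P$ be a commutative algebra in $\cA^\heartsuit$. A \textbf{$G$-cocycle} on $P$ is an element $c\in C(P\otimes P;G)$ such that $c_{01}c_{12}=c_{02}$ in $C(P^{\otimes3};G)$. Here $c_{ij}$ is the image of $c$ under the inclusion of the factors $i$ and $j$.
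\end{defn}

Fix $P$ and $c$. Consider the simplicial $G$-torsor
\[
E_kG=G^{k+1}\longrightarrow B_kG=G^k,\qquad(g_0,\dots,g_k)\mapsto(g_0^{-1}g_1,\dots,g_{k-1}^{-1}g_k),
\]
with $G$ acting by left translation. The tuples $(c_{01},\dots,c_{k-1,k})$ define a map of cosimplicial commutative algebras $\one^{B_\bullet G}\to P^{\otimes(\bullet+1)}$. Put
\[
Q^\bullet=P^{\otimes(\bullet+1)}\otimes_{\one^{B_\bullet G}}\one^{E_\bullet G}.
\]
This is a cosimplicial commutative algebra with $G$-action. Each $Q^k$ is isomorphic to $\prod_GP^{\otimes(k+1)}$, so it is connective, and $Q^0=\prod_GP$ is the split $G$-Galois extension of $P$. Since $E_\bullet G\to B_\bullet G$ is a torsor, $Q^\bullet$ is \emph{cartesian}: every map $[k]\to[l]$ induces an isomorphism
\[
Q^k\otimes_{P^{\otimes(k+1)}}P^{\otimes(l+1)}\simeq Q^l.
\]

\begin{defn}
For $X\in\cA$ and $M\in\Sp$, put
\[
\Psi(X)=\Tot(Q^\bullet\otimes X)\in\cA^{BG},\qquad\Phi(M)=\rho\Psi(\nu M)\in\Sp^{BG}.
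\]
\end{defn}

Both functors are lax symmetric monoidal, and both receive a monoidal transformation from the identity functor with trivial action. The formula in (G2) defines natural maps
\[
\gamma\colon\Psi(X)\otimes\Psi(X')\to\textstyle\prod_G\Psi(X\otimes X'),
\]
and likewise for $\Phi$. The functor $\Psi$ is clearly exact. Although $\nu$ is not exact, we have the following.

\begin{lem}\label{lem:exact}
The functor $\Phi$ is exact. In particular, $\Phi(M)\otimes K\simeq\Phi(M\otimes K)$ for every finite spectrum $K$.
\end{lem}

\begin{proof}
Let $M'\to M\to M''$ be a cofiber sequence. By the long exact sequence, the cofiber $Y$ of $\cof(\nu M'\to\nu M)\to\nu M''$ lies in the heart. So $Y$ is a module over $\widehat\Sph=\tau_{\le0}\one$, and hence so is $\Psi(Y)$. By \eqref{eq:rho} we have $\rho\widehat\Sph=0$. Thus $\rho\Psi(Y)$ is a module over the zero ring, and it vanishes.
\end{proof}

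\subsection{The Galois Conditions}\label{sec:galois}

We first evaluate $\Psi$ on $P$-modules, and then pass up Postnikov towers.

\begin{lem}\label{lem:modules}
Let $X,X'\in\cA$ be $P$-modules. Then $\Psi(X)$ is the coinduced object $\prod_GX$, the map $X\to\Psi(X)$ is the diagonal, and $\gamma$ is an isomorphism at $(X,X')$.
\end{lem}

\begin{proof}
Since $Q^\bullet$ is cartesian, $Q^\bullet\otimes X\simeq Q^{\bullet+1}\otimes_PX$, where $P$ acts through the added last vertex. This cosimplicial object is split, with totalization $Q^0\otimes_PX=\prod_GX$. This proves the first two claims.

For any $Y\in\cA$, the projection $\Psi(Y)\to Q^0\otimes Y$ extends to a $P$-linear map
\[
\theta_Y\colon P\otimes\Psi(Y)\to Q^0\otimes Y,
\]
and $\theta$ is an equivariant monoidal transformation. If $Y$ is a $P$-module, then $\theta_Y$ is obtained by applying $-\otimes_PY$ to the isomorphism $P\otimes Q^0\simeq Q^1$, so it is an isomorphism. Thus $\theta$ identifies $P\otimes\gamma$ with the tensor product of $X\otimes X'$ and the isomorphism $Q^0\otimes_PQ^0\to\prod_GQ^0$. The source and target of $\gamma$ admit $P$-module structures, so they are $P$-nilpotent. Hence $\gamma$ is an isomorphism.
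\end{proof}

\begin{lem}\label{lem:postnikov}
Let $X\in\cA$ be $m$-connective, and suppose that each $\pi_jX$ admits a $P$-module structure. Then:
\begin{enumerate}
\item $\Psi(X\otimes Y)$ is $m$-connective for every connective $Y\in\cA$.
\item $\pi_j\Psi(X)\simeq\prod_G\pi_jX$ is coinduced, and $\pi_jX\to\pi_j\Psi(X)$ is the diagonal.
\end{enumerate}
\end{lem}

\begin{proof}
Since $Q^k$ and $Y$ are connective, $Q^k\otimes X\otimes Y=\lim_jQ^k\otimes\tau_{\le j}X\otimes Y$. Therefore
\[
\Psi(X\otimes Y)=\lim_j\Psi(\tau_{\le j}X\otimes Y).
\]
By Lemma~\ref{lem:modules}, the $j$-th layer of this tower is $\prod_G\Sigma^j\pi_jX\otimes Y$, which is $j$-connective and is zero for $j<m$. This gives (1). For $Y=\one$ the $j$-th layer is concentrated in degree $j$, which gives (2).
\end{proof}

\begin{defn}
A spectrum $M$ is \textbf{$P$-admissible} if $\widehat M$ admits a $P$-module structure. We write $\cT_P\subseteq\Sp$ for the thick subcategory generated by the $P$-admissible spectra.
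\end{defn}

If $M$ is admissible, then so is $M\otimes M'$ for any $M'$, because $\widehat{M\otimes M'}=\widehat M\otimes\nu M'$. Hence $\cT_P$ is a thick ideal. Also, Lemma~\ref{lem:postnikov} applies to $\nu M$ and to its truncations, because $\pi_j\nu M=\widehat{\Sigma^{-j}M}$.

\begin{thm}\label{thm:descent}
For $M,M'\in\cT_P$, the maps
\[
M\to\Phi(M)^{hG}\qquad\text{and}\qquad\gamma\colon\Phi(M)\otimes\Phi(M')\to\textstyle\prod_G\Phi(M\otimes M')
\]
are isomorphisms.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:exact}, we may assume that $M$ and $M'$ are admissible. Put $X=\nu M$ and $X'=\nu M'$.

By \eqref{eq:rho} and Lemma~\ref{lem:postnikov}(2), the $G$-module $\pi_i\Phi(M)$ is a sequential colimit of the coinduced modules $\prod_G\pi_{i+k}X(\Sph^{-k})$. The cohomology of a finite group commutes with such colimits. So $H^s(G;\pi_i\Phi(M))$ vanishes for $s>0$, and for $s=0$ it is $\pi_i\rho X=\pi_iM$. The homotopy fixed point spectral sequence now gives the first claim.

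For the second claim, it suffices to show that the map $\gamma$ for $\Psi$ is an isomorphism at $(X,X')$. Its cofiber is exact in each variable. For any $m\ge0$, the cofiber vanishes at $(\tau_{<m}X,\tau_{<m}X')$ by Lemma~\ref{lem:modules}. It is $m$-connective at $(\tau_{\ge m}X,X')$ and at $(\tau_{<m}X,\tau_{\ge m}X')$ by Lemma~\ref{lem:postnikov}(1). So the cofiber at $(X,X')$ is $m$-connective for every $m$, and hence is zero.
\end{proof}

\begin{rem}\label{rem:complete}
For the trivial group, Lemma~\ref{lem:postnikov} says that $\nu M\to\Tot(P^{\otimes(\bullet+1)}\otimes\nu M)$ is an isomorphism whenever $M$ is $P$-admissible.
\end{rem}

\section{Chromatic Applications}

We now combine the two previous sections. After recalling the facts we need in \S\ref{sec:facts}, we move the cocycle of a $K(n)$-local Galois extension to a finitely presented algebra $P$ in \S\ref{sec:finite}. In \S\ref{sec:lifts} we show that $T(n)\in\cT_P$ and deduce Theorem~\ref{thm:A}.

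\subsection{Chromatic Localizations}\label{sec:facts}

Fix $n\ge1$ and a finite spectrum $F$ of type $n$. (For $n=0$ the two localizations agree and there is nothing to prove.) We use the following classical facts.
\begin{enumerate}
\item[(L1)] The localizations $L_n^f$ and $L_n$ are smashing, and we may take $T(n)=L_n^fF$. If $X$ is $L_n^f$-local, then $X\otimes F\simeq L_{T(n)}X\otimes F$. If $X$ is $L_n$-local, then $X\otimes F\simeq L_{K(n)}X\otimes F$. See \cite{Rav93}, \cite[Theorem 7.5.6]{Rav92} and \cite{HSt}.
\item[(L2)] The map $\MU\otimes L_n^f\Sph\to\MU\otimes L_n\Sph$ is an isomorphism \cite[Theorem 2.7]{Rav93}.
\item[(L3)] The object $L_nF$ is compact in $\Sp_{K(n)}$, and any two nonzero compact objects of $\Sp_{K(n)}$ generate the same thick subcategory \cite[Theorems 7.5 and 8.5]{HSt}.
\end{enumerate}

\subsection{The Cocycle of a Galois Extension}\label{sec:finite}

Fix a $G$-Galois extension $R$ in $\Sp_{K(n)}$. Its cocycle lives in $L_{K(n)}(R\otimes R)$, whereas $\nu$ is monoidal for the unlocalized tensor product. To remove this discrepancy, we tensor with the center of $\End(F)$.

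Put $E=\End(F)=F\otimes DF$, and let $E\to DE\otimes E$ be adjoint to the commutator $E\otimes E\to E$. Define
\[
\Lambda=\ker\bigl(\widehat E\to\widehat{DE\otimes E}\bigr)\ \in\ \cA^\heartsuit .
\]
Thus $\Lambda(K)$ is the group of central maps $K\to E$. Central maps include the unit, are closed under products and commute with one another. So $\Lambda$ is a commutative subalgebra of $\widehat E$.

\begin{lem}\label{lem:center}
The functor $M\mapsto\nu M\otimes\Lambda$ takes values in $\cA^\heartsuit$. It inverts every map that becomes an isomorphism after tensoring with $F$.
\end{lem}

\begin{proof}
Since $\nu M\otimes-$ is $t$-exact, $\nu M\otimes\Lambda$ is the kernel of $\widehat{M\otimes E}\to\widehat{M\otimes DE\otimes E}$. Both terms have $F$ as a tensor factor.
\end{proof}

Let $B=\nu R\otimes\Lambda$. This is a commutative algebra in $\cA^\heartsuit$ with an algebra map to $\widehat{R\otimes E}$. In particular, $R\otimes F$ is $B$-admissible.

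Put $R_k=L_{K(n)}(R^{\otimes k})$. The decomposition $R_2\simeq\prod_GR$ of (G2) defines an element $\delta\in C(R_2;G)$. On a pair of points $(x,x')$ of $R$, its value is the element $g$ with $x'=x\circ g$. Checking on the factors of $R_3\simeq\prod_{G\times G}R$ and of $R_2$, we find that
\begin{equation}\label{eq:delta}
\delta_{01}\delta_{12}=\delta_{02}\qquad\text{and}\qquad(g\otimes1)_*\delta=g^{-1}\delta\quad\text{for }g\in G.
\end{equation}
By (L1) and Lemma~\ref{lem:center}, the map $(\nu R)^{\otimes k}\otimes\Lambda^{\otimes l}\to\nu R_k\otimes\Lambda^{\otimes l}$ is an isomorphism for all $l\ge1$. So $\delta$ defines an element of $C(\nu R\otimes B;G)$, and the identities \eqref{eq:delta} persist in $\nu R\otimes B\otimes B$ and $\nu R\otimes B$. The image of $\delta$ in $C(B\otimes B;G)$ is therefore a $G$-cocycle on $B$.

\begin{prop}\label{prop:finite}
There is a map $P\to B$ of commutative algebras in $\cA^\heartsuit$ such that $P$ is finitely presented as an associative algebra, and the cocycle on $B$ is the image of a $G$-cocycle on $P$.
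\end{prop}

\begin{proof}
The objects $\widehat K$, for $K$ finite, are compact projective generators of $\cA^\heartsuit$ and are closed under its tensor product. Hence $B$ is a filtered colimit of finitely presented commutative algebras $P_i$, each a quotient of some $\Sym(\widehat K)$ by the ideal generated by a map from some $\widehat{K'}$. The algebra $\Sym(\widehat K)$ is in turn the quotient of the tensor algebra on $\widehat K$ by the ideal generated by the commutator map out of $\widehat{K\otimes K}$. So each $P_i$ is finitely presented as an associative algebra.

The ring $\pi_0\Map(\one,B^{\otimes k})$ is the filtered colimit of the rings $\pi_0\Map(\one,P_i^{\otimes k})$. A cocycle consists of finitely many elements for $k=2$, subject to finitely many equations for $k=2,3$. It therefore comes from some $P_i$.
\end{proof}

\subsection{Telescopic Lifts}\label{sec:lifts}

Fix $P$ and its cocycle as in Proposition~\ref{prop:finite}, and let $Q^\bullet$ and $\Phi$ be as in \S\ref{sec:descent}. The next proposition is where Theorem~\ref{thm:B} is used.

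\begin{prop}\label{prop:admissible}
The telescope $T(n)$ belongs to $\cT_P$.
\end{prop}

\begin{proof}
Take $U=\colim U_d$ as in Theorem~\ref{thm:U}, and put $V_d=U_d\otimes L_n^f\Sph$ and $V=\colim V_d$. Since $U$ is $\MU$-nilpotent, (L2) gives an isomorphism of rings $V\simeq U\otimes L_n\Sph$. So $U\otimes-$ is an exact functor from $L_n$-local spectra to left $V$-modules. Let $M=U\otimes R\otimes F$.

As $R$ is nonzero and dualizable, $R\otimes F$ is a nonzero compact object of $\Sp_{K(n)}$. By (L3), it generates the same thick subcategory as $L_nF$. Hence $M$ and $V\otimes F$ generate the same thick subcategory of $V$-modules, and in particular $M$ is perfect.

Perfect modules commute with filtered colimits of rings: $\Perf(V)=\colim\Perf(V_d)$. So, for all large $d$, there are perfect $V_d$-modules $M_d$, compatible under base change, such that
\begin{enumerate}
\item $V\otimes_{V_d}M_d\simeq M$ and $\End_V(M)\simeq\colim_d\End_{V_d}(M_d)$;
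\item $V_d\otimes F$ lies in the thick subcategory generated by $M_d$.
\end{enumerate}
The ring $R\otimes E$ acts $V$-linearly on $M$, which gives maps of associative algebras in $\cA^\heartsuit$
\[
P\longrightarrow B\longrightarrow\widehat{R\otimes E}\longrightarrow\widehat{\End_V(M)}=\colim_d\,\widehat{\End_{V_d}(M_d)}.
\]
Since $P$ is finitely presented as an associative algebra, the composite factors through some stage $d$. Then $M_d$ is $P$-admissible, and by (2) the spectrum $V_d\otimes F=U_d\otimes T(n)$ belongs to $\cT_P$. Finally, $\cT_P$ is a thick ideal and $U_d$ is descendable, so $T(n)\in\cT_P$.
\end{proof}

\begin{thm}\label{thm:lift}
The commutative algebra $R^f=L_{T(n)}\Phi(L_n^f\Sph)$ is a $G$-Galois extension of $\Sph_{T(n)}$ in $\Sp_{T(n)}$. There is a $G$-equivariant isomorphism of commutative algebras $L_{K(n)}R^f\simeq R$.
\end{thm}

\begin{proof}
Put $A=\Phi(L_n^f\Sph)$. It is a commutative $L_n^f\Sph$-algebra with $G$-action. By (L1) and Lemma~\ref{lem:exact},
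\[
R^f\otimes F\simeq A\otimes F\simeq\Phi(T(n)).
\]
After tensoring with $F$, the map (G1) for $R^f$ becomes $T(n)\to\Phi(T(n))^{hG}$. After tensoring with $F\otimes F$, the map (G2) becomes $\gamma$ at $(T(n),T(n))$. Both are isomorphisms by Theorem~\ref{thm:descent} and Proposition~\ref{prop:admissible}. Tensoring with $F$ is conservative on $\Sp_{T(n)}$, so $R^f$ is Galois.

Next we construct a map $R^f\to R$. Let $G$ act on $\nu R\otimes B^{\otimes(k+1)}$ through the first factor, which we label $*$. By \eqref{eq:delta}, the tuples $(\delta_{*0},\dots,\delta_{*k})$ define an equivariant cosimplicial map
\[
\one^{E_\bullet G}\to\nu R\otimes B^{\otimes(\bullet+1)},
\]
whose restriction to $\one^{B_\bullet G}$ is given by the cocycle on $B$. Together with $P\to B$, it induces an equivariant map $Q^\bullet\to\nu R\otimes B^{\otimes(\bullet+1)}$. Since $R\otimes L_n^f\Sph\simeq R$, we obtain equivariant maps of commutative algebras
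\[
A\longrightarrow\rho\Tot\bigl(\nu R\otimes B^{\otimes(\bullet+1)}\bigr)\longleftarrow R.
\]
The right-hand map is an isomorphism after tensoring with $F$. Indeed, $\nu F$ is dualizable, so it commutes with the totalization, and Remark~\ref{rem:complete} applies to the $B$-admissible spectrum $R\otimes F$. Localizing at $T(n)$ therefore gives an equivariant map of commutative algebras $R^f\to R$, and hence a map $\varphi\colon R'\to R$, where $R'=L_{K(n)}R^f$.

It remains to see that $\varphi$ is an isomorphism. We now work in $\Sp_{K(n)}$. The algebra $R'$ inherits (G2) from $R^f$. The base change of this isomorphism along $\varphi$ is the composite
\[
R\otimes R'\xrightarrow{\ 1\otimes\varphi\ }R\otimes R\xrightarrow{\ \sim\ }\textstyle\prod_GR .
\]
So $1\otimes\varphi$ is an isomorphism. As $K(n)_*R\ne0$, the K\"unneth formula shows that $\varphi$ is an isomorphism.
\end{proof}

\begin{thebibliography}{BHLS23}

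\bibitem[BHLS23]{BHLS} R.~Burklund, J.~Hahn, I.~Levy and T.~M.~Schlank. $K$-theoretic counterexamples to Ravenel's telescope conjecture. arXiv:2310.17459, 2023.

\bibitem[BM26]{BM} S.~Ben-Moshe. The redshift bound from Quillen--Lichtenbaum. arXiv:2608.02180, 2026.

\bibitem[BR08]{BR} A.~Baker and B.~Richter. Galois extensions of Lubin--Tate spectra. \emph{Homology Homotopy Appl.} 10(3):27--43, 2008.

\bibitem[Bur22]{Bur} R.~Burklund. Multiplicative structures on Moore spectra. arXiv:2203.14787, 2022.

\bibitem[CSY21]{CSY21} S.~Carmeli, T.~M.~Schlank and L.~Yanovski. Ambidexterity and height. \emph{Adv. Math.} 385, 2021.

\bibitem[CSY22]{CSY22} S.~Carmeli, T.~M.~Schlank and L.~Yanovski. Ambidexterity in chromatic homotopy theory. \emph{Invent. Math.} 228(3):1145--1254, 2022.

\bibitem[CSY24]{CSY24} S.~Carmeli, T.~M.~Schlank and L.~Yanovski. Chromatic cyclotomic extensions. \emph{Geom. Topol.} 28(8):3511--3564, 2024.

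\bibitem[DH04]{DH} E.~S.~Devinatz and M.~J.~Hopkins. Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups. \emph{Topology} 43(1):1--47, 2004.

\bibitem[DHS88]{DHS} E.~S.~Devinatz, M.~J.~Hopkins and J.~H.~Smith. Nilpotence and stable homotopy theory I. \emph{Ann. of Math.} 128(2):207--241, 1988.

\bibitem[HL13]{HL} M.~J.~Hopkins and J.~Lurie. Ambidexterity in $K(n)$-local stable homotopy theory. Preprint, 2013.

\bibitem[HS99]{HSt} M.~Hovey and N.~P.~Strickland. Morava $K$-theories and localisation. \emph{Mem. Amer. Math. Soc.} 139(666), 1999.

\bibitem[Kei24]{Kei} S.~Keidar. On the telescopic Picard group. arXiv:2412.07716, 2024.

\bibitem[Lur17]{HA} J.~Lurie. \emph{Higher Algebra}. 2017.

\bibitem[Mat16]{Mat16} A.~Mathew. The Galois group of a stable homotopy theory. \emph{Adv. Math.} 291:403--541, 2016.

\bibitem[Mat18]{Mat18} A.~Mathew. Examples of descent up to nilpotence. In \emph{Geometric and Topological Aspects of the Representation Theory of Finite Groups}, Springer, 2018. Numbering as in arXiv:1701.01528.

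\bibitem[Pst23]{Pst} P.~Pstr\k{a}gowski. Synthetic spectra and the cellular motivic category. \emph{Invent. Math.} 232:553--681, 2023.

\bibitem[PV22]{PV} P.~Pstr\k{a}gowski and P.~VanKoughnett. Abstract Goerss--Hopkins theory. \emph{Adv. Math.} 395, 2022.

\bibitem[Ram23]{Ram} M.~Ramzi. Separability in homotopical algebra. arXiv:2305.17236, 2023.

\bibitem[Rav92]{Rav92} D.~C.~Ravenel. \emph{Nilpotence and Periodicity in Stable Homotopy Theory}. Princeton University Press, 1992.

\bibitem[Rav93]{Rav93} D.~C.~Ravenel. Life after the telescope conjecture. In \emph{Algebraic $K$-Theory and Algebraic Topology}, 205--222, Kluwer, 1993.

\bibitem[Rog08]{Rog} J.~Rognes. Galois extensions of structured ring spectra. \emph{Mem. Amer. Math. Soc.} 192(898), 2008.

\end{thebibliography}

\end{document}
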